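# SHACL shape containment is concept subsumption: a one-page proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leinberger, Seifer, Rienstra, Lämmel and Staab reduce containment of recursive SHACL shapes to concept subsumption over finite models. For shapes without inverse or composite paths, they reduce it to ordinary subsumption. We prove both results in about a page, using no external theorem. The proof needs three conventions that the original argument uses tacitly. We show that the statement fails if any one of them is dropped, and we give a small change to the translation that makes all three unnecessary.

## 1. Introduction

### Previous work

Leinberger et al. [1] translate a set $S$ of shapes, under the total-assignment semantics of Corman, Reutter and Savković [2], into a description logic knowledge base $K$. Their main result is that containment coincides with subsumption in the finite models of $K$ [1, Theorem 3]. They deduce that ordinary subsumption is sound for containment [1, Theorem 4], and complete in the absence of inverse and composite paths [1, Theorem 5].

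Their proof uses a lemma on paths and two model constructions, each verified in eleven cases. Completeness also uses the finite model property of the logic $\mathcal{ALCOQ}$, which they quote without proof.

The simplest later approach I know regards a graph as an interpretation, so that SHACL is itself a description logic. Bogaerts, Jakubowski and Van den Bussche [3] made this explicit for nonrecursive shapes over an infinite domain. They also found the error addressed by the erratum to [1]. Ortiz [4], Oudshoorn [5], and Oudshoorn, Ortiz and Šimkus [6] develop this view for recursive shapes. Pareti, Konstantinidis and Mogavero [7] give a first-order counterpart.

This identification does not turn infinite models into finite ones. For that step one appeals to a logic known to have the finite model property; see the discussion in [6]. Proofs of that property for logics with counting use graded filtration [8], graded bisimulation [9], or terminating tableaux [10]. The last of these covers nominals and global axioms, both of which are needed here.

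### What is new

1. **A short, self-contained proof of Theorems 3–5 of [1], for the original translation** (Section 3). The two case analyses become a renaming of elements, and class targets disappear by a choice of names. The quoted finite model theorem is replaced by one definition and three equivalences. No tableau calculus, normal form, unravelling or copying of elements is needed. The completeness result also covers `objectsOf` targets, which [1] excludes.
2. **An exact statement** (Section 4). Read literally, the theorem of [1] is false even after its erratum. We identify three causes and prove a version that holds for all shape sets under the literal definitions.

Steps 1 and 2 of the proof carry out the idea of [3] for the definitions of [1], and I claim no new idea there. The simplification over that later approach is that Step 3 is proved directly, in a few lines. The finite model property itself is known. The device used in Step 3, letting one element reuse the successors of another, is a semantic form of blocking in tableau algorithms, in particular the pattern-based blocking of [10].

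## 2. Definitions and statement

### Syntax

On paths and constraints, the translation of [1] only changes notation. We therefore use description logic notation on both sides:

$$
\rho ::= p \mid \rho^- \mid \rho\circ\rho,
\qquad
\varphi ::= \top \mid t \mid \{a\} \mid \neg\varphi \mid \varphi\sqcap\varphi \mid {\ge}n\,\rho.\varphi .
$$

Here $p$ is a property, $a$ comes from an infinite supply of nodes, and $n$ is a natural number. In a *constraint*, $t$ is a shape name. In a *concept*, $t$ is any concept name, and shape names count as concept names. The expressions $t$ and $\{a\}$ are *atoms*. We use the usual abbreviations $\bot$ and $\sqcup$, and write $\exists\rho.\varphi$ for ${\ge}1\,\rho.\varphi$.

### Evaluation

Suppose we are given a domain, a subset of it for each atom, and a binary relation on it for each property. All other expressions are evaluated by these rules:

- $^-$ and $\circ$ are converse and composition;
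- $\top$, $\neg$ and $\sqcap$ are the domain, complement and intersection;
- ${\ge}n\,\rho.\varphi$ is the set of elements with at least $n$ distinct $\rho$-successors in $\varphi$.

These are both the SHACL rules and the description logic rules of [1]. The two semantics differ only in how the initial data are supplied.

An *interpretation* $I$ has a nonempty domain $\Delta^I$, sets $t^I$, relations $p^I$ and elements $a^I$. It puts $\{a\}^I=\{a^I\}$. We write $p^I(x)$ for the set of $p$-successors of $x$.

A *graph* $G=(V,E)$ is a finite set of nodes with a finite set of triples $(x,p,y)$, where $x,y\in V$. An *assignment* $\sigma$ gives each node of $V$ a set of shape names. The pair $(G,\sigma)$ has domain $V$ and puts

$$
p^{G,\sigma}=\{(x,y):(x,p,y)\in E\},\qquad
t^{G,\sigma}=\{x:t\in\sigma(x)\},\qquad
\{a\}^{G,\sigma}=\{a\}\cap V .
$$

Isolated nodes are allowed. To forbid them, give every node of the graphs built below a loop labelled by a fresh property.

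Since the evaluation rules are identical, we have:

> **(★)** If $I$ and $(G,\sigma)$ have the same domain and agree on the atoms and properties in $\varphi$, then $\varphi^I=\varphi^{G,\sigma}$.

### Shapes and their translation

A *shape set* $S$ is a finite set of triples $(t,\varphi,q)$, each consisting of a shape name, a constraint and a target. Constraints may refer to the names in $S$ with arbitrary recursion and negation. A target $q$ selects a set $q(G)$ of nodes and is translated to a concept $C_q$, as follows. The symbol $A_c$ is a new concept name.

| $q$ | $q(G)$ | $C_q$ |
|---|---|---|
| $\bot$ | $\emptyset$ | $\bot$ |
| $\{a_1,\dots,a_k\}$ | $\{a_1,\dots,a_k\}$ | $\{a_1\}\sqcup\dots\sqcup\{a_k\}$ |
| `subjectsOf` $p$ | subjects of $p$-triples | $\exists p.\top$ |
| `objectsOf` $p$ | objects of $p$-triples | $\exists p^-.\top$ |
| `class` $c$ | $\{x:(x,\mathtt{type},c)\in E\}$ | $A_c$ |

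An assignment is *faithful* if

$$
q(G)\subseteq t^{G,\sigma}=\varphi^{G,\sigma}\qquad\text{for all }(t,\varphi,q)\in S. \tag{1}
$$

In particular, listed target nodes must lie in $V$, as the erratum to [1] requires. The knowledge base $K$ of [1] consists of the axioms

$$
C_q\sqsubseteq t,\qquad t\equiv\varphi\qquad\text{for all }(t,\varphi,q)\in S. \tag{2}
$$

An interpretation satisfies $C\sqsubseteq D$ if $C^I\subseteq D^I$, and $\equiv$ abbreviates two inclusions.

Fix shape names $s,s'$ of $S$.

- A *counterexample* is a graph with a faithful assignment such that $s^{G,\sigma}\not\subseteq s'^{\,G,\sigma}$. *Containment*, written $s<:_S s'$, means that there is no counterexample.
- A *countermodel* is a model $I$ of $K$ with $s^I\not\subseteq s'^{\,I}$. We write $K\models s\sqsubseteq s'$ if there is no countermodel, and $K\models_{\rm fin}s\sqsubseteq s'$ if there is no finite one.

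### Conventions

The *constants* of $S$ are the nodes in its constraints and target lists. The *properties of $S$* are those in its paths and in its `subjectsOf` and `objectsOf` targets.

- **(P) Presence.** The graphs considered contain the constants of $S$.
- **(U) Unique names.** In the interpretations considered, distinct constants denote distinct elements.
- **(C) Classes.** Either no target class is also a constant of $S$, or `type` is not a property of $S$.

All three are tacit in [1]. Its first construction takes the object names to be nodes of the graph, which is (P). Its second identifies elements with their names, which is (U). Its naming function sends a class to a concept name rather than an object name, which gives the first alternative of (C). Convention (P) is explicit in [6].

**Theorem 1.** *Under (P), (U) and (C):*

**(a)** *$s<:_S s'$ if and only if $K\models_{\rm fin}s\sqsubseteq s'$. In particular, $K\models s\sqsubseteq s'$ implies $s<:_S s'$.*

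**(b)** *If every path in the constraints of $S$ is a single property, then $s<:_S s'$ if and only if $K\models s\sqsubseteq s'$.*

Part (a) gives Theorems 3 and 4 of [1]. Part (b) gives Theorem 5, without its restriction on targets.

## 3. The proof

### Step 1: a counterexample is a finite countermodel

Let $(G,\sigma)$ be a counterexample. Give $I$ the same domain and the same values for properties and shape names. Put $a^I=a$ for every constant. This is possible by (P) and satisfies (U). Let $A_c^I$ be the set selected by `class` $c$.

For every $(t,\varphi,q)\in S$, we have $\varphi^I=\varphi^{G,\sigma}$ by (★), and $C_q^I=q(G)$ by the table. So (1) gives (2), and $I$ is a finite countermodel.

### Step 2: a finite countermodel is a counterexample

Let $I$ be a finite countermodel. By (U), we can rename its elements so that $a^I=a$ for every constant, and every other element is a node not occurring in $S$. Put

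$$
V=\Delta^I,\qquad E=\{(x,p,y): p\text{ is a property of }S,\ (x,y)\in p^I\},
$$

and let $\sigma(x)$ be the set of shape names $t$ of $S$ with $x\in t^I$.

Again $\varphi^{G,\sigma}=\varphi^I$ by (★), and $q(G)=C_q^I$ for the first four kinds of target. A target `class` $c$ selects nothing, because by (C) either $c\notin V$ or $E$ has no `type` triples. So (2) gives (1), and $(G,\sigma)$ is a counterexample. This proves (a).

### Step 3: making a countermodel finite

**Lemma 2.** *Let $T$ be a finite set of concept inclusions in which every path is a single property. Let $I$ be a model of $T$, and let $d\in\Delta^I$. Then $T$ has a model $J$ on a finite set $W$, with $d\in W\subseteq\Delta^I$, such that $t^J=t^I\cap W$ for all concept names and $a^J=a^I$ for all $a$ occurring in $T$.*

*Proof.* Let $\Gamma$ be the finite set of concepts occurring in $T$, including subconcepts. Call two elements of $\Delta^I$ equivalent if they satisfy the same members of $\Gamma$. Choose a representative of each of the finitely many classes, and write $\bar x$ for the representative of $x$.

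Let $W$ be the finite set consisting of:

- the element $d$, and the elements $a^I$ for $a$ occurring in $T$;
- for each representative $z$ and each concept ${\ge}n\,p.C\in\Gamma$ true at $z$, some $n$ distinct elements of $p^I(z)\cap C^I$.

Interpret concept names and nodes as in the statement. Let each $x\in W$ use the successors of its representative:

$$
p^J(x)=p^I(\bar x)\cap W .
$$

We show by induction that $C^J=C^I\cap W$ for all $C\in\Gamma$. This holds for $\top$ and atoms by definition, and is preserved by $\neg$ and $\sqcap$. For a number restriction and $x\in W$,

$$
\begin{aligned}
x\in({\ge}n\,p.C)^J
&\iff |p^I(\bar x)\cap C^I\cap W|\ge n &&\text{(definition of $p^J$, induction)}\\
&\iff |p^I(\bar x)\cap C^I|\ge n &&\text{(choice of $W$)}\\
&\iff x\in({\ge}n\,p.C)^I &&\text{($x$ is equivalent to $\bar x$).}
\end{aligned}
$$

Intersecting with $W$ preserves inclusions, so $J$ is a model of $T$. ∎

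Now assume the hypothesis of (b). The only inverses in $K$ occur in axioms $\exists p^-.\top\sqsubseteq t$. Replace each by $\exists p.\neg t\sqsubseteq\bot$. The two axioms have the same models, since both say that every $p$-edge ends in $t$.

Given a countermodel $I$, apply Lemma 2 with $d\in s^I\setminus s'^{\,I}$. The result is a finite countermodel, and it still satisfies (U). Thus finite and ordinary subsumption coincide, and (b) follows from (a). This completes the proof of Theorem 1. ∎

The construction also gives $|W|\le 1+k+m\,2^{|\Gamma|}$, where $k$ is the number of constants and $m$ is the sum of the numbers $n$ over the restrictions in $\Gamma$. Containment in case (b) is therefore decidable by finite search.

## 4. The role of the conventions

This section is not needed for Theorem 1. It shows that the conventions cannot simply be omitted, and that they cost no generality.

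### 4.1 Each convention is needed

Each example drops one convention and keeps the other two. All lie in the smallest fragment considered in [1]. None has a target list, so the erratum does not affect them.

**Without (P), soundness fails.** Take

$$S=\{(s,\top,\bot),\ (s',\{a\}\sqcap\neg s',\bot)\}.$$

A graph with a single node $b\ne a$ and $\sigma(b)=\{s\}$ is a counterexample. But the axiom $s'\equiv\{a\}\sqcap\neg s'$ is contradictory at $a^I$. So $K$ has no model, and $K\models s\sqsubseteq s'$.

**Without (U), completeness fails.** For $a\ne b$, take

$$S=\{(s,\{a\},\bot),\ (s',\neg\{b\},\bot)\}.$$

Then $s<:_S s'$, but there is a one-element countermodel with $a^I=b^I$.

**Without (C), completeness fails.** Take

$$S=\{(s,\exists\mathtt{type}.\{c\},\bot),\ (s',\bot,\mathtt{class}\ c)\}.$$

Every node with shape $s$ is a target of $s'$, so $s<:_S s'$. A countermodel has the single element $c$, a `type` loop, $s^I=\{c\}$, and $s'^{\,I}=A_c^I=\emptyset$.

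### 4.2 Stratified shape sets do not need (P)

Call $S$ *stratified* if each name has one constraint and the names can be given levels satisfying two conditions. The constraint of $t$ mentions no name of a higher level than $t$. It mentions names of the same level as $t$ only under an even number of negations. Every nonrecursive shape set with one constraint per name is stratified.

For stratified $S$, any counterexample extends to one satisfying (P). Add each missing constant as an isolated node. No value at an old node changes. No target selects a new node, because listed targets were already present.

At a new node, every atom $\{a\}$ and every number restriction has a fixed truth value. Faithfulness there is therefore a system of Boolean equations in the shape names. Once the lower levels are fixed, the equations of each level are monotone. Taking least fixed points level by level solves the system.

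Hence, for stratified $S$, Theorem 1 holds with containment taken over all graphs.

### 4.3 A translation that needs no conventions

Let $N$ be the set of constants and target classes of $S$. For each $a\in N$, take a new concept name $B_a$, intended to denote $\{a\}\cap V$. Obtain $K^*$ from $K$ by replacing each $\{a\}$ by $B_a$ and each $A_c$ by $\exists\mathtt{type}.B_c$, and then adding

$$
\begin{aligned}
B_a&\sqsubseteq\{a\} &&(a\in N),\\
B_a\sqcap B_b&\sqsubseteq\bot &&(a,b\in N,\ a\ne b),\\
\{a\}&\sqsubseteq B_a &&(a\text{ occurs in a target list}).
\end{aligned}
\tag{3}
$$

This knowledge base has size polynomial in that of $S$.

**Theorem 3.** *For every shape set $S$, with containment over all graphs and entailment without the unique name assumption, both parts of Theorem 1 hold with $K^*$ in place of $K$.*

*Proof.* Given a counterexample, define the domain, properties and shape names of $I$ as in Step 1. Put $B_a^I=\{a\}\cap V$. Let $a^I=a$ if $a\in V$, and let $a^I$ be any element of $V$ otherwise. Then (3) holds, its last line because listed targets lie in $V$.

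Conversely, let $I$ be a finite countermodel for $K^*$. By (3), the sets $B_a^I$ are pairwise disjoint and have at most one element each. Rename the element of $B_a^I$, if there is one, to $a$. Rename all other elements to nodes outside $N$. Read off $(G,\sigma)$ as in Step 2, now always including the `type` triples. By the last line of (3), listed targets lie in $V$.

In both directions, $B_a^I=\{a\}\cap V$ for all $a\in N$. So, as in (★), each constraint has the same value as its translation. By the table, so does each of the five kinds of target. Hence (1) holds exactly when $I$ satisfies the translated axioms (2). This proves (a).

The new concepts and axioms contain no inverse or composite path, so Step 3 applies and gives (b). ∎
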